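# The sharp range of mock-Gaussian behaviour for the orthogonal and symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes and Rudnick proved that the $m$-th moment of a scaled linear statistic on $\mathrm{SO}(N)$ or $\mathrm{Sp}(N)$ is Gaussian in the limit if the test function has Fourier support in $(-1/m,1/m)$. We show that Gaussian behaviour persists, with an explicit relative error, for support up to $1/\sqrt{2m}$, and that the constant $\sqrt2$ is optimal. For each test function we find asymptotically the order at which its moments cease to be Gaussian. If its Fourier transform is nonnegative, the transition is described by Tracy–Widom laws. For mixed moments $\mathbb E\prod(\operatorname{Tr}U^j)^{a_j}$ of centred traces, the condition $\sum ja_j<N$ is replaced by the sharp condition $2\sum\sqrt{ja_j}<N$.

## 1. Introduction

Let $U$ be Haar distributed in $\mathrm{Sp}(N)$ ($N$ even) or $\mathrm{SO}(N)$, $N\ge2$, with eigenvalues $e^{i\theta_1},\dots,e^{i\theta_N}$. Limits in $N$ are taken within one of the three families $\mathrm{Sp}$, $\mathrm{SO}(\mathrm{even})$, $\mathrm{SO}(\mathrm{odd})$.

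Call a real even function $f\ne0$ *admissible* if $\hat f(t)=\int f(x)e^{-2\pi ixt}dx$ is continuous, piecewise $C^2$, and supported in $[-1,1]$. Put
$$Z_f=\sum_{k=1}^N\sum_{j\in\mathbb Z}f\Big(\frac N{2\pi}(\theta_k+2\pi j)\Big),\qquad \mu=\hat f(0)\pm\int_0^1\hat f,\qquad \sigma^2=2\int|t|\hat f(t)^2dt,$$
with $+$ for SO and $-$ for Sp. We study
$$M_m(f)=\lim_{N\to\infty}\mathbb E\Big(\frac{Z_f-\mu}{\sigma}\Big)^m .$$
The limit exists (§6). Throughout, $G,G_1,G_2,\dots$ are independent standard normal variables, and $\gamma_m=\mathbb E|G|^m$.

### Previous results

Extending Diaconis–Shahshahani [DS] and Soshnikov [S], Hughes and Rudnick [HR] proved that $M_m(f)=\mathbb EG^m$ if $\operatorname{supp}\hat f\subset(-1/m,1/m)$. They also proved that $\mathbb E\prod(\operatorname{Tr}U^j)^{a_j}$ is Gaussian if $\sum ja_j\le N+1$ (Sp) or $\sum ja_j\le N-1$ (SO). Exact equality fails in general beyond these ranges.

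Later work computes the correction terms. For orthogonal matrices this was done for support $1/(m-1)$ by Hughes and Miller [HM] and for support $2/m$ by Cohen et al. [C+]. Chandee, Lee and Li [CLL] reached $4/m$ for $\mathrm O(N)$, using the general $n$-level density formulas of Mason and Snaith [MS]. Entin and Pirani [EP] computed symplectic trace moments for $\sum ja_j\le2N+1$. Exact unitary formulas appear in [B+, I]. These formulas do not give the size of the correction when $m$ is far outside the Gaussian range.

There are also rates of convergence in distribution [J, CJ, CJL, Go]. The best have the form $\exp(-O(N\log N))$. They cannot control moments of order $m\asymp N^2$, which depend on events of probability about $e^{-m/2}$.

To my knowledge, the true threshold was known only for the single statistic $\operatorname{Tr}U$. Its moments count involutions with restricted monotone subsequences [R], and the results of Baik and Rains [BR] give a transition at $m\sim N^2/4$.

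### New results

**Theorem 1.** There are absolute constants $C,c>0$ with the following property. If $f$ is admissible, $\operatorname{supp}\hat f\subset[-\delta,\delta]$ and $\delta<1/\sqrt{2m}$, then
$$|M_m(f)-\mathbb EG^m|\le C\gamma_m\exp\Big(-c\,\frac{(1-\delta\sqrt{2m})^{3/2}}{\delta}\Big).$$

Thus, as $\delta\to0$, the first $(\frac12-o(1))\delta^{-2}$ moments are asymptotically Gaussian, uniformly in $f$. The theorem of [HR] covers $\delta^{-1}$ moments. An error term is unavoidable outside their range.

The next theorem shows that Theorem 1 is sharp. For admissible $f$ put $f_\delta(x)=f(\delta x)$, whose Fourier transform is supported in $[-\delta,\delta]$. Define
$$q(x)=\frac4\sigma\int_0^1t\hat f(t)\cos(2\pi tx)\,dt,\qquad m_+=\big(\max(-q)\big)^{-2},\qquad m_-=(\max q)^{-2}.$$
Both maxima are positive, since $q\neq0$ and $\int q=0$.

**Theorem 2.** Fix an admissible $f$ and let $\delta\to0$.

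(i) For each $\epsilon\in(0,1)$ there is $c=c(f,\epsilon)>0$ such that, for small $\delta$ and all $m\le(1-\epsilon)\min(m_+,m_-)\delta^{-2}$,
$$|M_m(f_\delta)-\mathbb EG^m|\le\gamma_me^{-c/\delta}.$$

(ii) If $m\delta^2\to\lambda\in(0,\infty]$ and $\lambda\ne m_\pm$, then
$$M_m(f_\delta)/\gamma_m=\tfrac12\big(\mathbf 1_{\lambda<m_+}+(-1)^m\mathbf 1_{\lambda<m_-}\big)+o(1).$$

(iii) Suppose $\hat f\ge0$. Then $m_-=q(0)^{-2}<m_+$. Put $\beta=\int_0^1t^3\hat f\big/\big(2\int_0^1t\hat f\big)$. If $\delta\sqrt{m/m_-}=1-(s+o(1))(\beta\delta^2)^{1/3}$ with $s\in\mathbb R$, then
$$M_m(f_\delta)/\gamma_m=\tfrac12\big(1+(-1)^mF(s)\big)+o(1).$$
Here $F=F_1$ for Sp and SO(odd), and $F=F_2/F_1$ for SO(even), where $F_1,F_2$ are the GOE and GUE Tracy–Widom distribution functions.

If a smooth $\hat f\ge0$ approaches $\mathbf 1_{[-1,1]}$ in $L^2$, then $m_-\to\frac12$. Just beyond $m_-\delta^{-2}$, the even moments are asymptotically half the Gaussian ones. So **the constant $\sqrt2$ in Theorem 1 is optimal**. For the Fejér kernel, $\hat f(t)=(1-|t|)_+$, one finds $m_-=\frac34$.

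Theorem 1 follows from a result for finite $N$. Let $\nu_k=\pm\mathbf 1_{2\mid k}$, with $+$ for SO and $-$ for Sp. For $d\ge1$ and $u\in\mathbb R^d$ put
$$\xi_k=\frac{\operatorname{Tr}U^k-\nu_k}{\sqrt k},\qquad \xi=(\xi_1,\dots,\xi_d),\qquad P_u(\theta)=2\sum_{k=1}^d\sqrt k\,u_k\cos k\theta,\qquad \kappa=\frac{\sqrt{d(d+1)}}N .$$

**Theorem 3.** There are absolute constants $C,c>0$ with the following property. Let $v_1,\dots,v_r\in\mathbb R^d$ be orthonormal, let $a_1,\dots,a_r\ge1$ be integers with sum $m$, and let $0<\epsilon<1$. Put $E=\epsilon^{3/2}/\kappa$. Assume one of:

(a) $\kappa\sqrt{2m}\le1-\epsilon$;

(b) $\max_\theta\sum_j\sqrt{a_j}\,|P_{v_j}(\theta)|\le(1-\epsilon)N$ and $E\ge C\log(2m/\epsilon)$.

Then
$$\Big|\mathbb E\prod_j(v_j\cdot\xi)^{a_j}-\prod_j\mathbb EG^{a_j}\Big|\le C\,5^re^{-cE}\prod_j\gamma_{a_j}.$$

**Corollary 4.** Let $J$ be a set of $r$ positive integers with maximum $d$, let $a_j\ge1$ for $j\in J$, and let $N\to\infty$.

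(i) Fix $\epsilon>0$. Suppose $d(r+\log N)=o(N)$, which holds for example if $d=o(\sqrt N)$. If $2\sum\sqrt{ja_j}\le(1-\epsilon)N$, then
$$\mathbb E\prod\xi_j^{a_j}=\prod\mathbb EG^{a_j}+o\Big(\prod\gamma_{a_j}\Big).$$

(ii) Let $J$ be fixed, the $a_j$ even, and $2\sqrt{ja_j}/N\to\alpha_j>0$. For $s\in\{\pm1\}^J$ put $\Lambda_s=\max_\theta(-\sum s_j\alpha_j\cos j\theta)$. If no $\Lambda_s$ equals $1$, then
$$\mathbb E\prod\xi_j^{a_j}\Big/\prod\gamma_{a_j}\longrightarrow2^{-r}\#\{s:\Lambda_s<1\}.$$
This limit is less than $1$ when $\sum\alpha_j>1$.

As a by-product, §7 extends the exact formula of [EP] to its optimal range $\sum ja_j\le2N+5$, and to $\mathrm{SO}(N)$.

**Method.** We start from an identity of Basor and Ehrhardt [BE]. Following Courteaut and Johansson [CJ], we control its Fredholm determinant by a trace and a Hilbert–Schmidt norm. Our estimates are for *real* exponential moments, where the symbol is unimodular. They reach the true threshold and are uniform in $d$. The two-constants theorem then converts this real-variable information into moment estimates. That step is in the spirit of analytic de-Poissonization [JS].

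## 2. The determinant identity

Norms of periodic functions are taken with respect to $d\theta/2\pi$. In §§2–4, $C$ and $c$ denote positive absolute constants. Define
$$(n,\chi)=\begin{cases}(N+2,-1)&\text{for Sp},\\ (N,+1)&\text{for SO(even)},\\ (N,-1)&\text{for SO(odd)}.\end{cases}$$
For $u\in\mathbb C^d$ put
$$\psi(\theta)=-2\sum_{k=1}^d\frac{u_k}{\sqrt k}\sin k\theta,\qquad \phi=e^{i\psi}=\sum_l\phi_le^{il\theta},\qquad H=(\phi_{n+j+k})_{j,k\ge0}.$$
The operator $H$ on $\ell^2$ is trace class. The Basor–Ehrhardt identity states that
$$D(u):=e^{-u\cdot u/2}\,\mathbb Ee^{u\cdot\xi}=\det(I+\chi H).\tag{1}$$
This is [BE, Proposition 4.1], in cases III, IV and II respectively, with $b_+=\sum u_kk^{-1/2}e^{ik\theta}$. See [CJ, §1] for the translation to Haar integrals. For SO(odd) we have included the fixed eigenvalue $1$.

Until §7, $u$ is real. Then $|\phi|=1$ and the $\phi_l$ are real, so $H$ is a real symmetric contraction. Note that $\psi'=-P_u$. Put
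$$\Lambda=\max\psi',\qquad B=\|\psi'\|_\infty,\qquad h=\max\Big(\sum_{l\ge n}|\phi_l|,\ \|H\|_{HS}\Big).$$
Cauchy–Schwarz and Parseval give
$$B\le\sqrt2\,\kappa N|u|,\qquad \|\psi'\|_2^2\le2d|u|^2.\tag{2}$$
We have $1+x\le e^{x-x^2/4}$ for $|x|\le1$, and $|\log(1+x)-x|\le x^2$ for $|x|\le\frac12$. Applying these to the eigenvalues of $\chi H$ gives
$$D(u)\le\exp\big(|\operatorname{tr}H|-\tfrac14\|H\|_{HS}^2\big),\qquad\text{and}\qquad |D(u)-1|\le4h\ \text{ if }h\le\tfrac12.\tag{3}$$

## 3. Real exponential moments

Bernstein's inequality gives $\|\psi^{(j+1)}\|_p\le d^j\|\psi'\|_p$ for $1\le p\le\infty$. Also $\sinh\tau-\tau\le\tau^3/5$ on $[0,1]$. Hence, for $0<y\le1/d$, Taylor expansion about real $\theta$ gives
$$\log|\phi(\theta-iy)|\le y\psi'(\theta)+\tfrac15Bd^2y^3,\qquad \|\psi'(\cdot-iy)\|_p\le e\|\psi'\|_p.\tag{4}$$

Let $Q=\sum_{j\ge0}\phi_{n+j}^2e^{2jy}$ and note that $\sum_{j\ge0}e^{-2jy}\le2/y$. Cauchy–Schwarz gives $(\sum_{l\ge n}|\phi_l|)^2\le2Q/y$. Since $(j+1)e^{-2jy}\le\sum_{i\le j}e^{-2iy}$, we also have $\|H\|_{HS}^2=\sum(j+1)\phi_{n+j}^2\le2Q/y$. Bounding $Q$ by Parseval's identity for $\phi'(\cdot-iy)$, and using $n\ge N$, we obtain
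$$h^2\le\frac2{yN^2}\int_{-\pi}^{\pi}|\psi'(\theta-iy)|^2\,|\phi(\theta-iy)|^2e^{-2Ny}\,\frac{d\theta}{2\pi}.\tag{5}$$

**Lemma 5 (below the threshold).** Let $0<\eta\le\frac12$.

(a) If $\kappa\le1$ and $\sqrt2\kappa|u|\le1-\eta$, then $h\le C\exp(-\frac45\eta^{3/2}/\kappa)$.

(b) If $\Lambda\le(1-\eta)N$ and $B\le KN$ with $K\ge1$, then
$$h\le6\kappa|u|(K/\eta)^{1/4}\exp\big(-\tfrac45\eta^{3/2}K^{-1/2}/\kappa\big).$$

*Proof.* (b) Take $y=\sqrt{\eta/K}/d$. By (4), $|\phi(\theta-iy)|e^{-Ny}\le e^{-4\eta Ny/5}$. Insert this in (5), and use (4), (2) and $d/N\le\kappa$.

(a) Put $W(\theta)=\min(1,d^2\operatorname{dist}(\theta,\pi\mathbb Z)^2)$. We claim that
$$\sum_{k=1}^dk\sin^2k\theta\ge c\,d(d+1)W(\theta).$$
It suffices to take $0\le\theta\le\pi/2$. If $d\theta\le\pi/2$, use $\sin k\theta\ge2k\theta/\pi$. Otherwise $d\ge2$ and $d\sin\theta\ge\sqrt2$, so
$$\sum_{k=1}^dk\cos2k\theta=\frac{(d+1)\sin(2d+1)\theta}{2\sin\theta}-\frac{\sin^2(d+1)\theta}{2\sin^2\theta}\le\frac{d(d+1)}{2\sqrt2}.$$
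This proves the claim. By Cauchy–Schwarz there is therefore an absolute $c_0>0$ with
$$|\psi'(\theta)|\le2|u|\Big(\sum_k k\cos^2k\theta\Big)^{1/2}\le N(1-\eta)(1-c_0W)\le N\big(1-\eta-\tfrac12c_0W\big).$$

Take $\tau=\max(\sqrt\eta,\kappa^{1/3})$, $y=\tau/d$ and $T=Ny$. Then $\tau/\kappa\le T\le\sqrt2\tau/\kappa$. Hence $\tau^2T\ge1$, and for either value of $\tau$ we have $T(\eta-\tau^2/5)\ge\frac45\eta^{3/2}/\kappa-1$. Thus (4) gives
$$|\phi(\theta-iy)|^2e^{-2Ny}\le C\exp\big(-\tfrac85\eta^{3/2}/\kappa-c_0TW(\theta)\big).$$
By (2), $\|\psi'\|_\infty\le N$ and $\|\psi'\|_2^2\le N^2/d$. Use (4) with $p=\infty$ where $W<1$, and with $p=2$ where $W=1$. This gives
$$\int|\psi'(\theta-iy)|^2e^{-c_0TW}d\theta\le\frac{CN^2}{d\sqrt T}+\frac{CN^2}de^{-c_0T}\le\frac{CN^2}{d\sqrt T}.$$
By (5), $h^2\le C(\tau\sqrt T)^{-1}\exp(-\frac85\eta^{3/2}/\kappa)$. Since $\tau\sqrt T\ge1$, we are done. ∎

**Lemma 6 (above the threshold).** Suppose $\Delta=\Lambda-n>0$, and that $\Xi=\Delta^{3/2}/(d\sqrt B)$ exceeds a sufficiently large absolute constant. Then
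$$D(u)\le\exp\big(2|u|\sqrt{d/N}-c\,\Xi\big).$$

*Proof.* We have $\sum l^2\phi_l^2=\|\psi'\|_2^2$ and $\sum_{l\ge n}l^{-2}\le2/N$. By (2), $|\operatorname{tr}H|\le2|u|\sqrt{d/N}$. By (3), it remains to prove $\|H\|_{HS}^2\ge c\,\Xi$.

Put
$$R=\lfloor\Delta/2\rfloor,\qquad l_0=\lceil\Lambda\rceil,\qquad \varrho=\frac{\sqrt{R/B}}{10d}.$$
Since $\Delta\le B$, we have $\Delta\ge\Xi$ and $\varrho\le\frac1{10}$. For large $\Xi$ we therefore have $R\ge50$ and $8\pi/R\le\varrho$.

Let $\psi'(\theta_0)=\Lambda$. As $\psi''(\theta_0)=0$ and $|\psi'''|\le d^2B$,
$$0\le l_0-\psi'(\theta)\le1+2d^2B\varrho^2\le R/25\qquad(|\theta-\theta_0|\le2\varrho).$$
The Fejér kernel $\mathcal F(x)=\sum_{|l|<R}(1-|l|/R)e^{ilx}$ satisfies $0\le\mathcal F(x)\le\pi^2/(Rx^2)$ on $[-\pi,\pi]$. So at most $\frac18$ of its mass lies in $|x|>8\pi/R$. Consider
$$V(\theta)=\int_{-\pi}^\pi\mathcal F(x)e^{il_0x}\phi(\theta-x)\frac{dx}{2\pi}=\sum_{|l-l_0|<R}\Big(1-\frac{|l-l_0|}R\Big)\phi_le^{il\theta}.$$
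For $|\theta-\theta_0|\le\varrho$ and $|x|\le8\pi/R$,
$$|l_0x+\psi(\theta-x)-\psi(\theta)|\le8\pi/25<\pi/3 .$$
For these $\theta$ it follows that $\operatorname{Re}(V\bar\phi)\ge\frac78\cdot\frac12-\frac18>\frac14$. By Parseval, $\sum_{|l-l_0|<R}\phi_l^2\ge\varrho/(16\pi)$. Every $l$ in this sum satisfies $l-n+1\ge R$. Hence $\|H\|_{HS}^2\ge R\varrho/(16\pi)\ge c\,\Xi$. ∎

## 4. From exponential moments to moments

Here $Y$ is any bounded random vector in $\mathbb R^r$, and $\mathcal D(z)=e^{-z\cdot z/2}\,\mathbb Ee^{z\cdot Y}$ for $z\in\mathbb C^r$. The $a_j$ are positive integers. Stirling's formula, applied to $\gamma_a=2^{a/2}\Gamma(\frac{a+1}2)/\sqrt\pi$, gives
$$\gamma_a\ge(a/e)^{a/2},\qquad \gamma_a\sim\sqrt2\,(a/e)^{a/2}\quad(a\to\infty).\tag{6}$$

**Lemma 7.** Let $A>0$. Suppose $|\mathcal D(x)-1|\le e^{-A}$ for all real $x$ within distance $\sqrt A$ of the box $\mathcal B=\prod[-\sqrt{a_j},\sqrt{a_j}]$. Then
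$$\Big|\mathbb E\prod Y_j^{a_j}-\prod\mathbb EG^{a_j}\Big|\le3\cdot5^re^{-A/36}\prod\gamma_{a_j}.$$

*Proof.* We first show that
$$|\mathcal D(x+iy)-1|\le3e^{-A/36+3|y|^2/4}\qquad(x\in\mathcal B,\ y\in\mathbb R^r).\tag{7}$$
For all real $x,y$ we have $|\mathcal D(x+iy)|\le\mathcal D(x)e^{|y|^2/2}$. So the left side of (7) is at most $3e^{|y|^2/2}$, which suffices if $|y|\ge\sqrt A/3$.

If $0<|y|<\sqrt A/3$, consider $g(\zeta)=\mathcal D(x+\zeta y/|y|)-1$ on the upper half-disc of radius $\sqrt A$. We have $|g|\le e^{-A}$ on the diameter and $|g|\le3e^{A/2}$ on the arc. The harmonic measure of the arc at $i|y|$ is $\frac4\pi\arctan(|y|/\sqrt A)<\frac12$. By the two-constants theorem, $|g(i|y|)|\le3e^{-A/4}$. This proves (7).

Now apply Cauchy's formula to $e^{z\cdot z/2}(\mathcal D(z)-1)$ on the torus $z_j=\sqrt{a_j}e^{i\varphi_j}$. There $|e^{z\cdot z/2}|=\exp(\frac12\sum a_j-|\operatorname{Im}z|^2)$. The difference of moments is therefore at most
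$$3e^{-A/36}\prod_j\Big(a_j!\,(e/a_j)^{a_j/2}\int_0^{2\pi}e^{-a_j\sin^2\varphi/4}\frac{d\varphi}{2\pi}\Big).$$
The integral is at most $\sqrt{\pi/a_j}$, and $a!\le e\sqrt a(a/e)^a$. By (6), the $j$-th factor is at most $e\sqrt\pi\,\gamma_{a_j}<5\gamma_{a_j}$. ∎

**Lemma 8.** Put $x=(\sqrt{a_1},\dots,\sqrt{a_r})$ and $M^+=\mathbb E\prod(Y_j)_+^{a_j}\big/\prod\gamma_{a_j}$.

(a) $M^+\le\mathcal D(x)$.

(b) Let $Y$ and $a$ vary along a sequence, with $r$ fixed and $\min a_j\to\infty$. If $\mathcal D(x+y)\to\ell\in[0,\infty)$ for every fixed $y\in\mathbb R^r$, then $M^+\to2^{-r}\ell$.

*Proof.* Let $k_a(y)=(1+y/\sqrt a)_+^ae^{-\sqrt ay}$. Then $0\le k_a\le1$, and $k_a(y)\to e^{-y^2/2}$ locally uniformly as $a\to\infty$. Let $\tilde{\mathbb E}$ denote expectation under the law with density proportional to $e^{x\cdot Y}$. Direct substitution gives
$$\mathbb E\prod(Y_j)_+^{a_j}=\prod(a_j/e)^{a_j/2}\cdot\mathcal D(x)\cdot\tilde{\mathbb E}\prod k_{a_j}(Y_j-x_j).$$
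With (6), this proves (a), and also (b) when $\ell=0$.

If $\ell>0$, then
$$\tilde{\mathbb E}e^{y\cdot(Y-x)}=e^{|y|^2/2}\,\mathcal D(x+y)/\mathcal D(x)\to e^{|y|^2/2}.$$
So $Y-x$ is asymptotically standard normal under the tilted law. Hence $\tilde{\mathbb E}\prod k_{a_j}(Y_j-x_j)\to2^{-r/2}$, and (6) finishes the proof. ∎

We use Lemma 8 together with the identity
$$\prod_jY_j^{a_j}=\sum_{s\in\{\pm1\}^r}\prod_js_j^{a_j}(s_jY_j)_+^{a_j}.\tag{8}$$

## 5. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** Take $Y_j=v_j\cdot\xi$, so that $\mathcal D(x)=D(u)$ with $u=\sum x_jv_j$. Put $\eta=\epsilon/2$ and $A=\eta^{3/2}/(2\kappa)=2^{-5/2}E$. Either hypothesis implies $\kappa\le1$.

Suppose first that $E$ exceeds a large absolute constant. Then $\sqrt A\le A\le\eta/(\sqrt2\kappa)$. Let $x$ be within distance $\sqrt A$ of $\mathcal B$.

Under (a), $\sqrt2\kappa|u|\le\kappa\sqrt{2m}+\eta\le1-\eta$. Lemma 5(a) gives $h\le Ce^{-8A/5}$.

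Under (b), linearity of $P_u$ and (2) give $B\le(1-\epsilon)N+\eta N=(1-\eta)N$. Also $\kappa|u|\le2\sqrt m$. Lemma 5(b) with $K=1$ gives $h\le12\sqrt m\,\eta^{-1/4}e^{-8A/5}$.

In both cases the lower bound on $E$ yields $h\le\frac14e^{-A}$. By (3), $|\mathcal D(x)-1|\le e^{-A}$, and Lemma 7 gives the theorem.

It remains to treat bounded $E$, which occurs only under (a). Lemma 5(a) and (3) give $\mathcal D\le C$ on $\mathcal B$. By (8) and Lemma 8(a), $|\mathbb E\prod Y_j^{a_j}|\le C2^r\prod\gamma_{a_j}$, which suffices. ∎

**Proof of Corollary 4.** For (i), apply Theorem 3(b) to the coordinate vectors $e_j$, $j\in J$. Here $|P_{e_j}|\le2\sqrt j$, $m\le N^2$ and $\kappa\le\sqrt2d/N$.

For (ii), fix $s$ and $y$, and take $u=\sum s_j(\sqrt{a_j}+y_j)e_j$. Then $|u|\asymp B\asymp N$ and $\Lambda/N\to\Lambda_s$. If $\Lambda_s<1$, Lemma 5(b) and (3) give $D(u)\to1$. If $\Lambda_s>1$, then $\Xi\asymp N$ and $|u|\sqrt{d/N}=O(\sqrt N)$, so Lemma 6 gives $D(u)\to0$. Now apply (8) and Lemma 8. ∎

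## 6. The scaling limit

### Existence of the limit

Two integrations by parts show that $f(x)$ and $q(x)$ are $O((1+x^2)^{-1})$. The eigenangles in $(0,\pi)$ form a determinantal process. After the substitution $\theta=2\pi x/N$, its kernel is uniformly bounded and converges pointwise within each family [HR, Table 1]. The periodization $\sum_jf(x+jN)$ tends to $f(x)$, and is $O((1+x^2)^{-1})$ on $[0,N/2]$.

Each moment of $Z_f$ is a finite linear combination of integrals of correlation functions against products of powers of this periodization. It therefore converges, by dominated convergence.

### Reduction to traces

Fix an admissible $f$ and $0<\delta\le1$. Put $L=\delta N$ and $d=\lfloor L\rfloor$. Poisson summation gives
$$Z_{f_\delta}=\frac{\hat f(0)}\delta+\frac2L\sum_{k\ge1}\nu_k\hat f(k/L)+w\cdot\xi,\qquad w_k=\frac2L\sqrt k\,\hat f(k/L).$$
As $N\to\infty$, the deterministic part tends to $\mu(f_\delta)$, and $|w|\to\sigma(f)=\sigma(f_\delta)$. So, with $v=w/|w|$,
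$$M_m(f_\delta)=\lim_{N\to\infty}\mathbb E(v\cdot\xi)^m.\tag{9}$$
Poisson summation also gives
$$q_L(x):=\frac1LP_v\Big(\frac{2\pi x}L\Big)=\frac4{|w|L}\sum_{k\ge1}\frac kL\hat f\Big(\frac kL\Big)\cos\frac{2\pi kx}L=\frac\sigma{|w|}\sum_{j\in\mathbb Z}q(x+jL).$$
Consequently, as $L\to\infty$,
$$\sup_{|x|\le L/2}|q_L-q|\to0,\qquad \|P_v\|_1=O(1),\qquad q_L''\to q''\ \text{locally uniformly}.\tag{10}$$
The first two statements follow from the periodization, and the third from the Riemann sum.

### Proof of Theorem 1

Every function in Theorem 1 has the form $f_\delta$ with $f$ admissible. As $N\to\infty$ we have $\kappa\to\delta$. Apply Theorem 3(a) with $r=1$ and $\epsilon=1-\kappa\sqrt{2m}$, and use (9). ∎

### Proof of Theorem 2(i)

By (10),
$$\sqrt m\,\|P_v\|_\infty/N\to\delta\sqrt m\,\|q\|_\infty\le\sqrt{1-\epsilon}<1-\epsilon/2.$$
Since $\log m=O(\log(1/\delta))$, Theorem 3(b) applies for small $\delta$, with $\epsilon/2$ in place of $\epsilon$. Now use (9). ∎

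For parts (ii) and (iii), take any sequence of pairs $(\delta,m)$ as in the statement. For each pair choose $N$ so large that
$$L\ge1/\delta,\qquad |q_L(0)-q(0)|\le\delta,\qquad |\mathbb E(v\cdot\xi)^m-M_m(f_\delta)|\le\delta.$$
Put $t=\sqrt m+y$ with $y\in\mathbb R$ fixed. By (8) and Lemma 8, it suffices to find limits $\ell_\pm=\lim D(\pm tv)$ that do not depend on $y$. We then have
$$M_m(f_\delta)/\gamma_m=\tfrac12\big(\ell_++(-1)^m\ell_-\big)+o(1).\tag{11}$$
Constants may now depend on $f$, $y$ and the sequence.

### Proof of Theorem 2(ii)

For $u=\pm tv$, (10) gives $\Lambda=tL(m_\pm^{-1/2}+o(1))$ and $B\asymp tL$. Also $n/(tL)\to\lambda^{-1/2}$.

If $\lambda<m_\pm$, Lemma 5(b) applies with fixed $\eta$ and $K$. Since $\kappa|u|=O(1)$ and $\kappa\to0$, we get $\ell_\pm=1$.

If $\lambda>m_\pm$, then $\Delta\asymp tL$ and $\Xi\asymp t$, whereas $|u|\sqrt{d/N}\le t\sqrt\delta=o(t)$. Lemma 6 gives $\ell_\pm=0$. ∎

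### Proof of Theorem 2(iii)

Since $\hat f\ge0$, we have $q''(0)<0$ and $|q(x)|<q(0)$ for $x\ne0$. As $q$ vanishes at infinity, $m_-=q(0)^{-2}<m_+$. The preceding proof gives $\ell_+=1$.

To find $\ell_-$ we use the usual Airy saddle-point analysis; compare [BR, BBW] for fixed potentials. Take $u=-tv$, so that $\psi'=tP_v$, $\Lambda=\psi'(0)=tLq_L(0)$ and $B=O(N)$. Put
$$\omega=(\beta NL^2)^{1/3}=N(\beta\delta^2)^{1/3}.$$
Then $L/\omega\asymp\delta^{1/3}$ and $N/\omega\asymp\delta^{-2/3}$. The hypothesis on $m$, the choice of $N$, and (10) give
$$\frac{n-\Lambda}\omega\to s,\qquad \psi'''(0)\sim-2\omega^3,\qquad \|\psi'\|_1=O(N/L),$$
and
$$\psi'(\theta)\le\Lambda-cN\min(1,L^2\theta^2)\qquad(|\theta|\le\pi).$$

For $l=n+j$ with $j\ge0$, integrate by parts and shift the contour:
$$\omega\phi_l=\frac\omega l\int_{-\pi}^\pi\psi'(z)\,e^{i\psi(z)-ilz}\,\frac{d\theta}{2\pi},\qquad z=\theta-i/\omega.\tag{12}$$
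By (4), and since $Bd^2/\omega^3=O(1)$,
$$|e^{i\psi(z)-ilz}|\le C\exp\Big(-\frac j\omega-c\frac N\omega\min(1,L^2\theta^2)\Big).$$
By (4) with $p=1$, the range $|\theta|>1/L$ contributes to (12) at most
$$C(\omega/L)e^{-cN/\omega}e^{-j/\omega}=o(1)\,e^{-j/\omega}.$$

In the range $|\theta|\le1/L$, substitute $\theta=\zeta/\omega$. The new integrand is bounded by $Ce^{-j/\omega-c\zeta^2}$. For fixed $\zeta$, Taylor's theorem and Bernstein's inequality give $\psi'(z)/N\to1$ and
$$\psi(z)=\Lambda z+\tfrac16\psi'''(0)z^3+O(NL^4|z|^5)=\Lambda z-\tfrac13(\zeta-i)^3+o(1).$$
Thus $\omega|\phi_{n+j}|\le Ce^{-j/\omega}$ for all $j\ge0$. If $j/\omega\to x$, dominated convergence gives
$$\omega\phi_{n+j}\to\frac1{2\pi}\int_{\mathbb R-i}e^{-i(s+x)\zeta-i\zeta^3/3}d\zeta=\operatorname{Ai}(s+x).$$

The determinant in (1) is unchanged if $H$ is replaced by the operator on $L^2(0,\infty)$ with kernel $\omega\phi_{n+\lfloor\omega x\rfloor+\lfloor\omega x'\rfloor}$. This kernel is bounded by $Ce^{-x-x'}$ and converges pointwise to $\mathcal A_s(x,x')=\operatorname{Ai}(s+x+x')$. By Hadamard's inequality, dominated convergence applies to the Fredholm series. Hence $\ell_-=\det(I+\chi\mathcal A_s)$.

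Finally, $\det(I-\mathcal A_s)=F_1(s)$ by Ferrari and Spohn [FS]. Also $\det(I-\mathcal A_s^2)=F_2(s)$, because $\mathcal A_s^2$ is the shifted Airy kernel. So $\ell_-=F(s)$, and (11) completes the proof. ∎

## 7. A complement: exact corrections

Identity (1) also gives exact formulas with no range restriction. It was used in [CJ] to recover the Gaussian range, and a unitary expansion with an analogous cutoff appears in [I].

**Proposition 9.** Let $k_1,\dots,k_m\ge1$, and write $k_S=\sum_{i\in S}k_i$. Then
$$\mathbb E\prod_{i=1}^m\operatorname{Tr}U^{k_i}=\sum_{S\subset\{1,\dots,m\}}\mathcal R(S)\;\mathbb E\prod_{i\notin S}\big(\sqrt{k_i}\,G_{k_i}+\nu_{k_i}\big).$$
Here $\mathcal R(\emptyset)=1$. For $S\neq\emptyset$, with square brackets denoting coefficient extraction,
$$\mathcal R(S)=\sum_{p\ge1}\chi^p\sum_{0\le j_1<\dots<j_p}\ \sum_{\pi\in\mathfrak S_p}\operatorname{sgn}\pi\ \Big[\prod_{a=1}^pz_a^{\,n+j_a+j_{\pi(a)}}\Big]\prod_{i\in S}\sum_{a=1}^p\big(z_a^{-k_i}-z_a^{k_i}\big).$$
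The $p$-th term vanishes unless $k_S\ge p(n+p-1)$. In particular, for $0<k_S\le2n+1$,
$$\mathcal R(S)=\chi(-1)^{|S|}\sum_{\substack{T\subset S\\ k_S-2k_T\in\{n,n+2,\dots\}}}(-1)^{|T|}.\tag{13}$$
The bound $2n+1$ is optimal.

*Proof.* Put $u_k=\sqrt k\,b_k$. Then (1) reads
$$\mathbb Ee^{\sum b_k\operatorname{Tr}U^k}=\mathbb Ee^{\sum b_k(\sqrt kG_k+\nu_k)}\cdot\sum_{p\ge0}\chi^p\sum_{j_1<\dots<j_p}\det(\phi_{n+j_a+j_{a'}})_{a,a'\le p}.$$
The series converges locally uniformly for $b\in\mathbb C^d$. Moreover,
$$\prod_a\phi_{l_a}=\Big[\prod_az_a^{l_a}\Big]\exp\Big(\sum_kb_k\sum_a(z_a^{-k}-z_a^k)\Big).$$
Differentiating in $b_{k_1},\dots,b_{k_m}$ at $b=0$ gives the formula.

The extracted monomial has total degree $pn+2\sum j_a\ge p(n+p-1)$, while the Laurent polynomial has total degree at most $k_S$. This proves the vanishing statement, and (13) is the term $p=1$. If $|S|=2n+2$ and every $k_i=1$, the term $p=2$ equals $\binom{2n+2}{n}-\binom{2n+2}{n+1}\ne0$. ∎

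For $\sum k_i<n$ all corrections vanish, which recovers the trace theorem of [HR]. It also shows that the error in Theorem 1 is zero when $m\delta\le1$, since then only powers $k<N/m$ occur. For $\mathrm{Sp}(N)$, (13) is the formula of [EP, Theorem 1]. It was proved there for $\sum k_i\le2N+1$, with the remark that it might hold further. Proposition 9 shows that its optimal range is $\sum k_i\le2N+5$.
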